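\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)}}
\newcommand{\R}{\mathbb R}
\newcommand{\cS}{\mathcal S}
\newcommand{\AG}{\mathrm{AG}(3,2)}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\si}{si}

\title{Basis Mass and Basis Counts\\ of Binary Matroids without a Fano Minor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let \(M\) be a binary matroid of rank \(r\) on \(n\) elements with no
\(F_7\)-minor. Zhang proved that its basis-generating polynomial is at most
\(2^r/(r+1)\) on nonnegative weights of total mass \(r\). We lower this bound
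by the sharp factor \(80/81\) when \(M\) is not graphic, and prove a second
bound that depends on the size of \(M\). For \(k=2n/r\ge6\), the second bound
shows that \(M\) has at most \(\bigl((k-1)^{k-1}/(k^2-2k)^{k/2-1}\bigr)^r\)
bases, and the base of this exponential is optimal for every integer \(k\ge6\).
We also show that every matroid with the most bases in this class is graphic
once \(n\ge Cr\), for an absolute constant \(C\). This range is optimal up to
the value of \(C\).
\end{abstract}

\section{Introduction}

The basis-generating polynomial of a rank-\(r\) matroid \(M\) on \(E\) is
\[
 B_M(\lambda):=\sum_{B\text{ a basis of }M}\ \prod_{e\in B}\lambda_e .
\]
Let \(B_M^\star\) be its largest value on nonnegative weights with sum \(r\).
We write \(b(M)\) for the number of bases and \(\si(M)\) for the
simplification, and put \(c_r:=2^r/(r+1)\).

Van der Pol, Walsh and Wigal \cite[Problem~7.7]{PWW} asked for the largest
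number \(b_r(n)\) of bases of an \(n\)-element rank-\(r\) binary matroid with
no \(F_7\)-minor. Zhang \cite[Theorem~1.1]{Zhang} proved that
\(B_M^\star\le c_r\) in this class, with equality exactly when
\(\si(M)\cong M(K_{r+1})\). It follows that \(b_r(n)\le c_r(n/r)^r\), which
extends a bound of Kelmans \cite{Kelmans} for graphs. Zhang also deduced that
the maximisers are graphic for fixed \(r\) and large \(n\), with no estimate
for the threshold \cite[Corollary~8.4]{Zhang}.

We work in the larger class \(\cS\) of binary matroids with no \(S_8\)-minor,
which is closed under duality. Call \(M\) \emph{exceptional} if \(\si(M)\) is
\(F_7\) or \(\AG\). Both \(S_8\) and \(\AG\) have an \(F_7\)-minor, so every
binary matroid with no \(F_7\)-minor is a non-exceptional member of \(\cS\).

\begin{theorem}\label{thm:mass}
Let \(M\in\cS\) have rank \(r\ge1\) and \(p\) parallel classes.
\begin{enumerate}
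\item If \(M\) is not exceptional, then \(B_M^\star\le c_r\), with equality if
and only if \(\si(M)\cong M(K_{r+1})\). If \(M\) is neither exceptional nor
graphic, then
\[
 B_M^\star\le\frac{80}{81}\cdot\frac{2^r}{r+1},
\]
with equality if and only if \(\si(M)\cong M^*(K_{3,3})\).
\item For every \(0\le x\le1/5\),
\[
 B_M^\star\le\frac{2^r(1-x)^r}{(1-x^2)^p}.
\]
\end{enumerate}
\end{theorem}

When \(n/r\) is bounded, part (ii) shows that \(c_r(n/r)^r\) is too large by an
exponential factor. Our second theorem replaces this quantity by the exact
optimum for graphs. Let \(t(r,n)\) be the largest number of spanning trees of a
multigraph with \(r+1\) vertices and \(n\) edges, loops being allowed.

\begin{theorem}\label{thm:count}
For every \(\varepsilon>0\) there is a constant \(C_\varepsilon\) such that the
following holds for all \(r\). If \(M\in\cS\) has rank \(r\) and
\(n\ge C_\varepsilon r\) elements, and is neither exceptional nor graphic, then
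\[
 b(M)\le\Bigl(\frac{80}{81}+\varepsilon\Bigr)t(r,n).
\]
The constant \(80/81\) cannot be lowered.
\end{theorem}

\paragraph{Proof outline.}
Like Zhang, we use Seymour's decomposition theorem. The main change is that a
regular matroid may carry negative weights, provided that its weighted Gram
matrix stays positive definite (Section~\ref{sec:signed}). This strengthens the
induction hypothesis. In Section~\ref{sec:graphic} we treat graphic matroids
through a determinant inequality of Csikv\'ari and Szegedy \cite{CS}. For
cographic matroids we contract a point or a triangle, and then lower the
weights of elements that have become parallel (Section~\ref{sec:cographic}).
For three-sums, the signed optimum satisfies a product bound with factor
\(3/4\), where \cite{Zhang} has \(r/(r+1)\) for \(B^\star\)
(Section~\ref{sec:sums}). Theorem~\ref{thm:mass} follows in
Section~\ref{sec:assembly}.

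Theorem~\ref{thm:count} requires a comparison with \(t(r,n)\), whose value is
not known. In Section~\ref{sec:graphs} we show that adding a vertex to a large
graph gains almost the factor two predicted by \(c_r\), and that merging two
large graphs gains an arbitrarily large factor. In Section~\ref{sec:count} the
first fact handles a sum with one small side, and the second handles a sum with
two large sides.

\begin{corollary}\label{cor:maximisers}
There is an absolute constant \(C\) with the following properties.
\begin{enumerate}
\item If \(r\ge1\) and \(n\ge Cr\), then \(b_r(n)=t(r,n)\), and every matroid
attaining \(b_r(n)\) is graphic.
\item If \(n-r\ge4\) and \(n\ge C(n-r)\), then \(b_r(n)=t(n-r,n)\), and every
matroid attaining \(b_r(n)\) is cographic and not graphic.
\end{enumerate}
\end{corollary}

By (ii), the hypothesis in (i) cannot be weakened to \(n\ge(1+o(1))r\). In both
ranges the problem of \cite{PWW} becomes that of finding \(D\)-optimal designs
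with blocks of size two. See \cite{BC} for that problem and \cite{Constantine}
for recent progress on its analogue for simple graphs.

For real \(k>2\), put \(\mu_k:=(k-1)^{k-1}/(k^2-2k)^{k/2-1}\). For integers
\(k\) this is McKay's constant for spanning trees of \(k\)-regular graphs
\cite{McKay}.

\begin{corollary}\label{cor:growth}
If \(M\in\cS\) has rank \(r\ge1\) and \(n\ge3r\) elements, then
\(b(M)\le\mu_{2n/r}^{\,r}\). If \(r\to\infty\) and \(2n/r\) tends to an integer
\(k\ge6\), then \(b_r(n)^{1/r}\to\mu_k\).
\end{corollary}

The bound of \cite{Zhang} gives \(k\) in place of \(\mu_k\). Duality yields the
corresponding upper bound for \(n\le3r/2\). We do not determine the growth rate
for \(3/2<n/r<3\). At \(n=2r\), for instance, Theorem~\ref{thm:mass}(ii) gives
the base \(125/36\approx3.472\), whereas \(\mu_4=3.375\). The constants
\(C_\varepsilon\) and \(C\) are effective, but we have not computed them.

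\section{Optimising over signed weights}\label{sec:signed}

We first define the quantity on which we induct. For \(\lambda\in\R^E\), write
\(\lambda(X)=\sum_{e\in X}\lambda_e\) and \(|\lambda|=\lambda(E)\). Thus
\(|\lambda|\) is a signed sum.

Let \(M\) be a loopless regular matroid of rank \(r\ge1\), and let
\((a_e)_{e\in E}\) be the columns of a totally unimodular representation with
\(r\) rows. By Cauchy--Binet,
\[
 B_M(\lambda)=\det H(\lambda),\qquad
 H(\lambda):=\sum_{e\in E}\lambda_ea_ea_e^\top .
\]
Call \(\lambda\in\R^E\) \emph{admissible} if \(H(\lambda)\) is positive
definite. This does not depend on the representation, which is unique up to row
operations and column signs. For a nonregular matroid, call \(\lambda\)
admissible if \(\lambda\ge0\) and \(B_M(\lambda)>0\). In both cases put
\[
 \beta(M):=\sup\{B_M(\lambda):\lambda\text{ admissible},\ |\lambda|=r\},
 \qquad \rho(M):=\frac{\beta(M)}{c_r}.
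\]
Only the total weight of each parallel class matters, so
\(\beta(M)=\beta(\si(M))\). We use this identity to define \(\beta\) for regular
matroids with loops.

\begin{lemma}\label{lem:maximiser}
Let \(M\) be loopless and regular. Every admissible \(\lambda\) has
\(|\lambda|>0\), and the supremum \(\beta(M)\) is attained. At a maximiser, the
vectors \(z_e:=H(\lambda)^{-1/2}a_e\) have length one for all \(e\in E\).
\end{lemma}

\begin{proof}
Melo and Viviani \cite[Theorem~A]{MV} proved that the columns of a simple
unimodular matrix are minimal vectors of a positive definite form. In
particular, there is a positive definite \(Q\) with \(a_e^\top Qa_e=1\) for all
\(e\), and then \(|\lambda|=\tr(QH(\lambda))\). This gives the first assertion.
It also shows that the positive semidefinite matrices \(H(\lambda)\) with
\(|\lambda|=r\) form a compact set, on which the determinant has a positive
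maximum. Admissibility is an open condition, so at a maximiser the derivatives
\(\partial_e\log B_M=\|z_e\|^2\) are all equal. They equal one because
\(\sum_e\lambda_e\|z_e\|^2=\tr I=r\).
\end{proof}

By homogeneity, every admissible or nonnegative \(\lambda\) satisfies
\begin{equation}\label{eq:homogeneous}
 B_M(\lambda)\le\beta(M)\,(|\lambda|/r)^r .
\end{equation}
In particular \(B_M^\star\le\beta(M)\).

The next lemma refines the contraction estimates in \cite[Theorem~4.4]{PWW} and
\cite[Lemma~5.9]{Zhang}, which correspond to \(J=\varnothing\). With signed
weights, we may lower the weights on \(J\) however small they are.

\begin{lemma}\label{lem:contract}
Let \(M\), a maximiser \(\lambda\), and \((z_e)\) be as in
Lemma~\ref{lem:maximiser}. Let \(F\) be a flat of rank \(j\), where \(0<j<r\),
and let \(\Gamma\) be the Gram determinant of the vectors \(z_e\) in a basis of
\(F\). Let \(\bar z_e\) be the component of \(z_e\) orthogonal to the span of
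\(F\). For \(J\subseteq E\setminus F\), let \(G_J\) be the Gram matrix of
\((\bar z_e)_{e\in J}\). If \(\delta\ge0\) and \(I-\delta G_J\) is positive
definite, then
\[
 \Gamma\det(I-\delta G_J)\,\frac{\beta(M)}{\beta(M/F)}
 \le\Bigl(\frac{r-\lambda(F)-\delta|J|}{r-j}\Bigr)^{r-j}
 \le\exp\bigl(j-\lambda(F)-\delta|J|\bigr),
\]
and the base of the middle power is positive.
\end{lemma}

\begin{proof}
The matroid \(M/F\) is loopless, and the vectors \(\bar z_e\), \(e\notin F\),
are an invertible linear image of a totally unimodular representation of it.
Each basis of \(M\) has Gram determinant \(1/\beta(M)\), so each basis of
\(M/F\) has Gram determinant \(1/(\Gamma\beta(M))\). Hence
\[
 B_{M/F}(\lambda')=\Gamma\beta(M)
 \det\sum_{e\notin F}\lambda'_e\bar z_e\bar z_e^\top .
\]
For \(\lambda'=\lambda\), the sum is the identity on the orthogonal complement
of \(F\). After subtracting \(\delta\) from each weight on \(J\), it is positive
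definite with determinant \(\det(I-\delta G_J)\). Now apply
\eqref{eq:homogeneous} to \(M/F\), and then use \(y\le e^{y-1}\).
\end{proof}

For a matroid \(M\) of rank \(r\) with \(p\) parallel classes, and for
\(0\le x<1\), put
\[
 W(M):=\frac{(2-2x)^r}{(1-x^2)^p},\qquad
 \sigma_j:=\frac{j+1}{1+jx}.
\]
The dependence on \(x\) is left implicit. Note that
\(1=\sigma_0<\sigma_1<\sigma_2<\cdots\).

\section{Graphic matroids and five small matroids}\label{sec:graphic}

Csikv\'ari and Szegedy \cite[Theorem~1.4]{CS} proved the following. For every
simple graph with \(p\) edges and every \(0\le x<1\), there is a positive
definite matrix \(\Sigma\), indexed by the vertices, with diagonal entries
\(1\), with entries \(x\) on the edges, and with \(\det\Sigma\ge(1-x^2)^p\). We
adapt their application to regular graphs \cite[Theorem~10.1]{CS} to arbitrary
graphs and signed weights.

\begin{proposition}\label{prop:graphic}
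If \(M\) is graphic of rank \(r\ge1\) with \(p\) parallel classes, and
\(0\le x<1\), then
\[
 \beta(M)\le\frac{W(M)}{\sigma_r}=c_r\,\frac{(1+rx)(1-x)^r}{(1-x^2)^p}.
\]
\end{proposition}

\begin{proof}
We may assume that \(M=M(G)\) with \(G\) simple and connected. Let \(\lambda\)
be admissible with \(|\lambda|=r\), and let \(L\) be its Laplacian. The
eigenvalues \(\nu_1,\dots,\nu_r\) of \(L\) on \(\mathbf 1^\perp\) are positive
and have sum \(2r\). Their geometric mean is therefore \(2\psi\) for some
\(\psi\le1\), and the matrix-tree theorem gives \(B_M(\lambda)=c_r\psi^r\).

Put \(h=1/(1+rx)\), define \(c\ge0\) by \(2c+h=1/(1-x)\), and let \(Y=cL+hI\).
Then
\[
 \tr(Y\Sigma)=2cr(1-x)+h(r+1)=r+1,
\]
so \(\det Y\det\Sigma\le1\). Since the geometric mean is superadditive,
\[
 (1-x^2)^{-p}\ge\det Y=h\prod_{i=1}^r(c\nu_i+h)
 \ge h(2c\psi+h)^r\ge\frac{h\psi^r}{(1-x)^r}.
\]
This is the required bound on \(\psi^r\).
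\end{proof}

\begin{lemma}\label{lem:small}
The following values hold.
\[
\begin{array}{c|ccccc}
 M&M^*(K_{3,3})&R_{10}&F_7^*&F_7&\AG\\ \hline
 (r,|E|,b(M))&(4,9,81)&(5,10,162)&(4,7,28)&(3,7,28)&(4,8,56)\\
 \beta(M)&256/81&81/16&1024/343&108/49&7/2\\
 \rho(M)&80/81&243/256&320/343&54/49&35/32
\end{array}
\]
In each case \(\beta(M)=B_M^\star\). If \(x\le1/5\), then
\(W(M)/\beta(M)\ge\sigma_3\) for the first two matroids, and
\(W(M)/\beta(M)\ge\sigma_2\) for the other three.
\end{lemma}

\begin{proof}
Each matroid has a transitive automorphism group, so the uniform weighting is
a critical point subject to \(|\lambda|=r\). The function \(\log B_M\) is
concave on the admissible weights. This follows from concavity of \(\log\det\)
in the regular case, and from log-concavity of basis polynomials on the
positive orthant \cite{AOV} otherwise. Thus the uniform weighting is optimal
(compare \cite{Kovacevic}), which gives the table.

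Take \(j=3\) for the first two matroids and \(j=2\) for the others. The table
shows that \(\beta(M)\le(5/3)^{r-j}c_j\) and \(|E|\ge\binom{j+1}2+r-j\). Since
\((2-2x)/(1-x^2)\ge5/3\), we obtain
\[
 W(M)/\beta(M)\ge W(M(K_{j+1}))/c_j\ge\sigma_j .
\]
The last step is Proposition~\ref{prop:graphic}, as uniform weights on
\(K_{j+1}\) give the value \(c_j\).
\end{proof}

\section{Cographic matroids}\label{sec:cographic}

Throughout this section, \(M=M^*(G)\) is \(3\)-connected of rank \(r\ge4\). We
may take \(G=(V,E)\) simple and \(3\)-connected, so all degrees \(d_v\) are at
least three and \(r=|E|-|V|+1\). Let \(\lambda\) and \((z_e)\) be as in
Lemma~\ref{lem:maximiser}.

The edges \(e,f,g\) at a cubic vertex form a triangle of \(M\), which is a flat
because \(M\) is simple and binary. Total unimodularity gives a relation
\(z_e\pm z_f\pm z_g=0\), so \(\langle z_e,z_f\rangle=\pm1/2\). Thus
\(\Gamma=3/4\) for this flat, while \(\Gamma=1\) for a single element.

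The first reduction follows the degree count in \cite[Theorem~5.13]{Zhang}.

\begin{lemma}\label{lem:cographic-gap}
There is a flat \(F\) of rank one or two with
\(\rho(M)\le\frac{80}{81}\rho(M/F)\). The inequality is strict if \(r\ge5\).
\end{lemma}

\begin{proof}
The weights of the vertex stars sum to \(2r\), and \(\sum_v(d_v-2)=2(r-1)\).
Hence the star at some vertex \(v\) has weight at least \((d_v-2)r/(r-1)\). We
use Lemma~\ref{lem:contract} with \(J=\varnothing\).

If \(d_v\ge4\), some edge \(e\) at \(v\) has
\(\lambda_e\ge\frac r{2(r-1)}>\frac12+\frac1{2r}\). Then
\[
 \frac{\rho(M)}{\rho(M/e)}\le\frac{r+1}{2r}\exp\Bigl(\frac12-\frac1{2r}\Bigr)
 \le\frac12\exp\Bigl(\frac12+\frac1{2r}\Bigr)\le\frac{\exp(5/8)}2<0.94 .
\]
If \(d_v=3\), let \(F\) be the star at \(v\). Then
\(r-\lambda(F)\le r(r-2)/(r-1)\), so
\[
 \frac{\rho(M)}{\rho(M/F)}
 \le\frac{c_{r-2}}{c_r}\cdot\frac43\Bigl(\frac r{r-1}\Bigr)^{r-2}
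 =\frac{(r+1)r^{r-2}}{3(r-1)^{r-1}}=:g_r .
\]
Here \(g_4=80/81\), and Bernoulli's inequality gives
\(g_r/g_{r+1}=\frac{r+1}{r+2}\bigl(1+\frac1{r^2-1}\bigr)^{r-1}>1\).
\end{proof}

For the bound involving \(p\), we must also count the parallel classes lost in
the contraction. Each cubic end of a contracted edge produces a parallel pair,
and lowering the weight of that pair improves the estimate.

\begin{lemma}\label{lem:cographic-size}
If \(r\ge5\) and \(x\le1/5\), there is a flat \(F\) of rank one or two with
\[
 \frac{W(M)}{\beta(M)}\ge\frac{W(M/F)}{\beta(M/F)}.
\]
\end{lemma}

\begin{proof}
Put \(\ell_i=\log(2-2x)-i\log(1-x^2)\). For \(i\le3\) this decreases on
\([0,1/5]\), so
\[
 \ell_1>0.510,\qquad\ell_2>0.551,\qquad\ell_3>0.592 .
\]
Write \(\Delta_F=\log(\beta(M)/\beta(M/F))\). If \(F\) has rank \(j\) and
\(M/F\) has at most \(|E|-ij\) parallel classes, it suffices to prove
\(\Delta_F\le j\ell_i\). Lemma~\ref{lem:contract} gives
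\[
 \Delta_F\le j-\lambda(F)-\log\Gamma-\delta|J|-\log\det(I-\delta G_J).
\]

For an edge \(uv\), put \(\xi_{uv}=\lambda_{uv}-1+1/d_u+1/d_v\). These numbers
sum to \(r-|E|+|V|=1\). Choose a vertex \(u\) whose incident edges have positive
\(\xi\)-sum, and then an edge \(e=uv\) with \(\xi_e>0\). Thus
\(1-\lambda_e<1/d_u+1/d_v\).

\emph{Neither end is cubic.} Take \(F=\{e\}\) and \(J=\varnothing\). At least
one class is lost, and \(\Delta_F<1/2<\ell_1\).

\emph{Exactly one end is cubic.} Take \(F=\{e\}\), so that at least two classes
are lost. Let \(f\) be another edge at the cubic end. Then
\(\|\bar z_f\|^2=3/4\). With \(J=\{f\}\) and \(\delta=1/3\),
\[
 \Delta_F<\tfrac7{12}-\tfrac13+\log\tfrac43<0.538<\ell_2 .
\]

\emph{Both ends are cubic.} Choose edges \(f\ne e\) at \(u\) and \(g\ne e\) at
\(v\). The components of \(z_f\) and \(z_g\) orthogonal to \(z_e\) have squared
length \(3/4\). Let \(\gamma\) be the cosine of the angle between them.

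Suppose that \(\gamma^2\le1/6\). Take \(F=\{e\}\), \(J=\{f,g\}\) and
\(\delta=3/10\). The pairs at \(u\) and \(v\) are disjoint, so at least three
classes are lost. Also
\(\det(I-\delta G_J)=0.775^2-0.225^2\gamma^2>0.592\). Therefore
\[
 \Delta_F<\tfrac23-\tfrac35-\log0.592<0.591<\ell_3 .
\]

Suppose instead that \(\gamma^2>1/6\), and let \(F\) be the star at \(u\). Now
\(\|\bar z_g\|^2=\frac34(1-\gamma^2)<\frac58\). With \(J=\{g\}\) and
\(\delta=3/5\),
\[
 \Delta_F\le2-\lambda(F)+\log\tfrac43-\tfrac35+\log\tfrac85<2.158-\lambda(F).
\]
The choice of \(u\) gives \(\lambda(F)>\sum_{w}(2/3-1/d_w)\), where \(w\) runs
over the three neighbours of \(u\). If some neighbour is not cubic, then
\(\lambda(F)>13/12\) and \(\Delta_F<1.075<2\ell_2\). This suffices, since the
elements of \(F\) and the pair at \(v\) account for four lost classes.

If all three neighbours are cubic, then \(\lambda(F)>1\) and
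\(\Delta_F<1.158<2\ell_3\). Each neighbour gives a parallel pair in \(M/F\).
The three pairs are distinct because \(G\) is simple. They remove three classes
unless the neighbours are pairwise adjacent, which would force \(G=K_4\). Hence
at least six classes are lost, as required.
\end{proof}

\section{Direct sums, two-sums and three-sums}\label{sec:sums}

We treat the three operations together. Let \(M\) be a simple binary matroid
that is a sum of \(N_1\) and \(N_2\) along \(T=E(N_1)\cap E(N_2)\). Here \(T\)
is empty, a single element, or a triangle, of rank \(s=0,1,2\) respectively. We
call the sum \emph{proper} if each factor has at least \(1\), \(3\) or \(7\)
elements respectively and, when \(s=2\), all three matroids are regular and
\(T\) is coindependent in both factors.

In a proper sum, \(N_i\setminus T\) is a restriction of \(M\), so it is simple
with at least \(2^s\) elements. Hence \(N_i\) is loopless,
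\[
 q_i:=r(N_i)-s\ge1,\qquad r=r(M)=s+q_1+q_2,
\]
and both factors have rank less than \(r\).

\subsection{The factorisation}

Let \(U\) be the empty matrix, the matrix \((1)\), or the matrix with columns
\((1,0)^\top\), \((0,1)^\top\), \((1,1)^\top\), according to \(s\). The map
\(\omega\mapsto H_T(\omega):=U\diag(\omega)U^\top\) is a linear bijection from
\(\R^T\) onto the symmetric \(s\times s\) matrices.

Let \(\lambda\) be admissible for \(M\), and let \(\lambda^{(i)}\) be its
restriction to \(E(N_i)\setminus T\). There are numbers \(d_i>0\) and symmetric
\(s\times s\) matrices \(S_i\) such that, for all \(\omega\in\R^T\),
\begin{equation}\label{eq:factor}
 B_M(\lambda)=d_1d_2\det(S_1+S_2),\qquad
 B_{N_i}(\lambda^{(i)},\omega)=d_i\det(S_i+H_T(\omega)).
\end{equation}
For three-sums with nonnegative weights this is \cite[Lemma~6.4]{Zhang}. We
recall the derivation in the generality that we need.

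If \(M\) is regular, then \(N_i\) and \(M\) have totally unimodular
representations of full row rank
\[
 A_i=\begin{pmatrix}U&P_i\\0&Q_i\end{pmatrix},\qquad
 A=\begin{pmatrix}P_1&P_2\\Q_1&0\\0&Q_2\end{pmatrix}.
\]
This is standard for \(s\le1\); for \(s=2\) see \cite[Lemma~6.3]{Zhang}. The
matrices \(D_i=Q_i\diag(\lambda^{(i)})Q_i^\top\) are principal blocks of
\(H(\lambda)\), so they are positive definite. Let \(d_i=\det D_i\), and let
\(S_i\) be the Schur complement of \(D_i\) in the weighted Gram matrix of the
columns of \(A_i\) outside \(T\). This gives \eqref{eq:factor}, with
\(S_1+S_2\) positive definite. Moreover, \((\lambda^{(i)},\omega)\) is
admissible exactly when \(S_i+H_T(\omega)\) is positive definite.

If \(M\) is not regular, then \(s\le1\) and \(\lambda\ge0\). Take
\(d_i=B_{N_i/T}(\lambda^{(i)})\) and, when \(s=1\), take
\(S_i=B_{N_i\setminus T}(\lambda^{(i)})/d_i\). The support of \(\lambda\) spans
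\(M\), so the support of \(\lambda^{(i)}\) spans \(N_i/T\), and \(d_i>0\).
Equation~\eqref{eq:factor} is then the usual description of the bases of a sum.

In all cases, \(S_i\) is positive semidefinite when \(\lambda\ge0\).

\subsection{Removing one factor}

The next lemma replaces the first factor by weights on \(T\). The rest of its
mass then acts as a direct summand of rank \(q_1\). In the regular case this is
a quantitative counterpart of the gluing of quadratic forms in \cite{MV}.

\begin{lemma}\label{lem:remove}
Let \(M\) be a proper sum and let \(\lambda\) be admissible. There are \(m>0\)
and \(y\in\R^T\) such that \(m+|y|=|\lambda^{(1)}|\), the weighting
\((\lambda^{(2)},y)\) is admissible for \(N_2\), and
\[
 B_M(\lambda)\le\frac{\beta(N_1)}{c_s}\Bigl(\frac m{q_1}\Bigr)^{q_1}
 B_{N_2}(\lambda^{(2)},y).
\]
If \(\lambda\ge0\), then \(y\ge0\).
\end{lemma}

\begin{proof}
Write \(q=q_1\). For \(s=0\) the claim is \eqref{eq:homogeneous}, so let
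\(s\ge1\).

Suppose that \(M\) is regular. Define \(y\) by \(H_T(y)=S_1\), and put
\(m=|\lambda^{(1)}|-|y|\). Then \((\lambda^{(2)},y)\) is admissible and
\(B_M(\lambda)=d_1B_{N_2}(\lambda^{(2)},y)\). Let \(\omega_0\) be the uniform
weighting of \(T\) with total \(s\), so that \(\det H_T(\omega_0)=c_s\). For
each \(\alpha>0\), the weighting \((\lambda^{(1)},\alpha\omega_0-y)\) is
admissible for \(N_1\). Hence \(m+s\alpha>0\) and
\[
 d_1c_s\alpha^s\le\beta(N_1)\Bigl(\frac{m+s\alpha}{q+s}\Bigr)^{q+s}.
\]
Letting \(\alpha\to0\) shows that \(m>0\). Taking \(\alpha=m/q\) gives
\(d_1\le\beta(N_1)(m/q)^q/c_s\), as required.

Let \(\lambda\ge0\). If \(s=1\), then \(y=S_1\ge0\). If \(s=2\), Cauchy--Binet
gives, for \(\zeta\in\R^2\),
\[
 d_1\,\zeta^\top S_1\zeta=\sum_{|X|=q+1}(\zeta\cdot v_X)^2\prod_{e\in X}\lambda_e .
\]
Here \(\zeta\cdot v_X\) is the minor on the columns \(X\) of the matrix formed
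by the row \(\zeta^\top P_1\) and the rows of \(Q_1\). For \(\zeta=(1,0)\),
\((0,1)\) and \((1,-1)\), this is, up to sign, a maximal minor of \(A_1\) on
\(X\) and one element of \(T\). All three values thus lie in \(\{0,\pm1\}\), so
\(v_X\) is zero or, up to sign, a column of \(U\). It follows that \(y\ge0\).

Finally, suppose that \(M\) is not regular, so \(s=1\). Put
\[
 y=\min\{S_1,\ |\lambda^{(1)}|/(q+1)\},\qquad m=|\lambda^{(1)}|-y .
\]
Then \(m>0\) and \(0\le y\le m/q\). Giving \(T\) the weight \(m/q-y\) in
\(N_1\), we obtain
\[
 d_1(S_1+m/q-y)\le\beta(N_1)(m/q)^{q+1}.
\]
If \(y=S_1\), we conclude as before. Otherwise \(y=m/q<S_1\), and the last
inequality reads \(d_1S_1/y\le\beta(N_1)(m/q)^q\). The claim then follows from
\(S_1+S_2\le(S_1/y)(y+S_2)\). In either case \((\lambda^{(2)},y)\) is
nonnegative with positive basis mass, so it is admissible.
\end{proof}

\begin{corollary}\label{cor:product}
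Every proper sum satisfies \(\beta(M)\le\beta(N_1)\beta(N_2)/c_s\).
\end{corollary}

\begin{proof}
Let \(|\lambda|=r\) in Lemma~\ref{lem:remove}, and apply \eqref{eq:homogeneous}
to \(N_2\). The resulting scale factor is
\((m/q_1)^{q_1}((r-m)/(r-q_1))^{r-q_1}\), which is at most one by the weighted
arithmetic--geometric mean inequality.
\end{proof}

When both factors are large we shall use a cruder estimate, which keeps the
weights integral.

\begin{lemma}\label{lem:decouple}
Let \(M\) be a proper sum, let \(\lambda\ge0\) be admissible, and let \(h>0\).
Let \(\omega\) give weight \(h\) to the first \(s\) elements of \(T\) and zero
to any other. Then
\[
 h^sB_M(\lambda)\le B_{N_1}(\lambda^{(1)},\omega)\,B_{N_2}(\lambda^{(2)},\omega).
\]
\end{lemma}

\begin{proof}
Since \(H_T(\omega)=hI\), we need
\(h^s\det(S_1+S_2)\le\det(hI+S_1)\det(hI+S_2)\). This is clear for \(s\le1\).
For \(s=2\), use \(\det(hI+S_i)=h^2+h\tr S_i+\det S_i\) and
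\(\det(S_1+S_2)\le\det S_1+\det S_2+\tr S_1\tr S_2\).
\end{proof}

\section{The basis-mass inequalities}\label{sec:assembly}

By results of Seymour, a \(3\)-connected member of \(\cS\) is regular or is one
of \(F_7\), \(F_7^*\) and \(\AG\); see \cite[Section~2]{CW}. A \(3\)-connected
regular matroid is graphic, cographic, \(R_{10}\), or a proper three-sum
\cite{Seymour}. A matroid that is not \(3\)-connected is a direct sum or a
two-sum of matroids isomorphic to proper minors of it \cite{Oxley}. Thus every
simple \(M\in\cS\) is graphic, is a \(3\)-connected cographic matroid, appears
in Lemma~\ref{lem:small}, or is a proper sum of members of \(\cS\).

A simple \(3\)-connected graph of cycle rank \(r\) has at most \(3r-3\) edges.
By Kuratowski's theorem, \(M^*(K_{3,3})\) is therefore the only nongraphic
\(3\)-connected cographic matroid of rank at most four.

\subsection{The gap and its equality case}

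\begin{proposition}\label{prop:gap}
Let \(M\in\cS\) be non-exceptional of rank \(r\ge1\). Then \(\rho(M)\le1\). If
\(M\) is not graphic, or is cographic with \(r\ge4\), then \(\rho(M)\le80/81\).
For nongraphic \(M\), equality requires \(\si(M)\cong M^*(K_{3,3})\).
\end{proposition}

\begin{proof}
We induct on \(r\) and may assume that \(M\) is simple.
Proposition~\ref{prop:graphic} with \(x=0\) gives \(\rho\le1\) for graphic
matroids. Lemma~\ref{lem:small} covers the small matroids.
Lemma~\ref{lem:cographic-gap} and induction cover the \(3\)-connected cographic
matroids of rank at least four, with strict inequality for \(r\ge5\).

For a proper sum, Corollary~\ref{cor:product} gives
\[
 \rho(M)\le\rho(N_1)\rho(N_2)
 \Bigl(1-\frac{q_1}{s+1+q_1}\cdot\frac{q_2}{s+1+q_2}\Bigr).
\]
If neither factor is exceptional, this is at most \(15/16\). If \(N_i\) is
exceptional, then \(s\le1\), \(q_i\ge2\) and \(\rho(N_i)\le54/49\). With one
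exceptional factor the bound is at most \(\frac{54}{49}\cdot\frac56\), and with
two it is at most \((\frac{54}{49})^2\cdot\frac34\). All three numbers are less
than \(80/81\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mass}\textup{(i)}]
Since \(B_M^\star\le\beta(M)\), the inequalities follow from
Proposition~\ref{prop:gap}. Uniform weights attain them on \(M(K_{r+1})\) and
\(M^*(K_{3,3})\) respectively. It remains to exclude \(B_M^\star=c_r\) for
graphic \(M\) with \(p<\binom{r+1}2\). In that case
Proposition~\ref{prop:graphic} gives
\(\rho(M)\le1-\bigl(\binom{r+1}2-p\bigr)x^2+O(x^3)\), which is less than one
for small \(x>0\).
\end{proof}

\subsection{The bound in terms of size}

\begin{proof}[Proof of Theorem~\ref{thm:mass}\textup{(ii)}]
Fix \(0\le x\le1/5\). We prove by induction on \(r\) the stronger statement
\begin{equation}\label{eq:surplus}
 \frac{W(M)}{\beta(M)}\ge
 \begin{cases}\sigma_{\min(r,3)}&\text{if \(M\) is regular},\\
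 \sigma_2&\text{otherwise}.\end{cases}
\end{equation}
We may assume that \(M\) is simple. Proposition~\ref{prop:graphic} and
Lemma~\ref{lem:small} cover the graphic and small matroids. For a
\(3\)-connected cographic matroid of rank at least five, use
Lemma~\ref{lem:cographic-size}, noting that \(M/F\) is regular of rank at least
three.

There remains a nongraphic proper sum. Its factors together have at most
\(|E(M)|+2|T|\) parallel classes, so Corollary~\ref{cor:product} gives
\[
 \frac{W(M)}{\beta(M)}\ge\kappa_s\,\frac{W(N_1)}{\beta(N_1)}\,
 \frac{W(N_2)}{\beta(N_2)},\qquad
 \kappa_s:=\frac{c_s(1-x^2)^{2|T|}}{(2-2x)^s}.
\]
We may label the factors so that \(r(N_2)\ge3\). This is automatic for \(s=2\).
For \(s\le1\) it holds because binary matroids of rank at most two are graphic,
as are direct sums and two-sums of graphic matroids. By induction,
\(W(N_2)/\beta(N_2)\) is then at least the right side of \eqref{eq:surplus},
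and \(W(N_1)/\beta(N_1)\ge\sigma_{s+1}\).

It suffices to check that \(\kappa_s\sigma_{s+1}\ge1\). For \(s=0,1,2\), this
product is
\[
 \frac2{1+x},\qquad\frac32\cdot\frac{1+x}{1+2x}\,(1-x^2),\qquad
 \frac43\cdot\frac{(1+x)^2}{1+3x}\,(1-x^2)^4 .
\]
Each expression decreases on \([0,1/5]\). The values at \(1/5\) are \(5/3\),
\(216/175\) and \(\frac65(\frac{24}{25})^4>1.01\).
\end{proof}

\section{Graphs with a prescribed number of edges}\label{sec:graphs}

We now compare values of \(t(r,n)\) with one another. Put \(t(r,n)=0\) for all
integers \(n<r\). The first estimates come from averaging.

\begin{lemma}\label{lem:average}
For \(n\ge r\ge1\),
\begin{gather}
 t(r,n)\ge c_r\Bigl(\frac{n-r}r\Bigr)^r,\label{eq:random}\\
 1+\frac rn\le\frac{t(r,n+1)}{t(r,n)}\le1+\frac r{n+1-r},\label{eq:edge}\\
 t(r-1,n)\ge\frac rn\,t(r,n).\label{eq:rank}
\end{gather}
\end{lemma}

\begin{proof}
Choose \(n\) edges of \(K_{r+1}\) independently and uniformly. The expected
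number of spanning trees is
\((r+1)^{r-1}n(n-1)\cdots(n-r+1)\binom{r+1}2^{-r}\), which proves
\eqref{eq:random}.

In an extremal graph with \(n\) edges, some edge lies in at least a fraction
\(r/n\) of the spanning trees. Doubling it gives the lower bound in
\eqref{eq:edge}. Contracting it and adding a loop gives \eqref{eq:rank}. For
the upper bound in \eqref{eq:edge}, delete a least used edge from an extremal
graph with \(n+1\) edges.
\end{proof}

Next we join two extremal graphs, always adding a crossing edge of largest
effective resistance. To estimate that resistance we average the Laplacian over
permutations, a standard device in optimal design.

\begin{lemma}\label{lem:join}
Let \(D\ge1\), let \(0\le r_i\le n_i\le Dr_i\) for \(i=1,2\), and let \(k\ge1\)
be an integer. Put
\[
 A=\sum_{i=1}^2\frac{r_i}{2D(r_i+1)+k}.
\]
Then
\[
 t(r_1+r_2+1,\,n_1+n_2+k)\ge
 k\exp\bigl(kA-A(1+\log k)-kA^2/2\bigr)\,t(r_1,n_1)\,t(r_2,n_2).
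\]
\end{lemma}

\begin{proof}
Take extremal graphs on disjoint vertex sets \(V_1,V_2\) and join them by one
edge. The result has \(t(r_1,n_1)t(r_2,n_2)\) spanning trees.

Suppose that \(j\) crossing edges are present, where \(1\le j<k\), and let
\(L\) be the Laplacian. Adding an edge \(uv\) multiplies the number of spanning
trees by \(1+R_{uv}\), where
\[
 R_{uv}=\max_y\ \bigl(2(y_u-y_v)-y^\top Ly\bigr)
\]
is the effective resistance. The mean of \(R_{uv}\) over \(V_1\times V_2\) is a
convex function of \(L\), invariant under permutations within each \(V_i\). It
is therefore at least its value at the average \(\bar L\) of \(L\) over these
permutations.

If \(r_i\ge1\), the vectors supported on \(V_i\) with sum zero form an
eigenspace of \(\bar L\), with eigenvalue at most \(2n_i/r_i+j/(r_i+1)\). The
component of \(e_u-e_v\) in this space has squared length \(r_i/(r_i+1)\). The
remaining component is \(\mathbf 1_{V_1}/|V_1|-\mathbf 1_{V_2}/|V_2|\), an
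eigenvector whose eigenvalue is \(j\) times its squared length. Hence some
crossing pair has \(R_{uv}\ge1/j+A\).

Adding such an edge for \(j=1,\dots,k-1\) gains at least the factor
\[
 \prod_{j=1}^{k-1}\Bigl(1+\frac1j+A\Bigr)
 =k\prod_{j=1}^{k-1}\Bigl(1+\frac{jA}{j+1}\Bigr).
\]
Now use \(\log(1+y)\ge y-y^2/2\) and \(\sum_{j<k}j/(j+1)\ge k-1-\log k\).
\end{proof}

Since \(A\le1/D\), the factor in this lemma is \(k\exp(kA-o(1))\) whenever
\(D\to\infty\) and \(k=O(D)\). We use it in two ways.

\begin{proposition}\label{prop:surgery}
For all \(\eta>0\) and \(K>0\) there are \(R_2(\eta)\) and \(R_1(K)\) with the
following properties.
\begin{enumerate}
\item If \(r_i\ge R_1(K)\) and \(n_i/r_i\ge R_1(K)\) for \(i=1,2\), then
\[
 t(r_1+r_2,n_1+n_2)\ge K\,t(r_1,n_1)\,t(r_2,n_2).
\]
\item If \(r\ge R_2(\eta)\) and \(n/r\ge R_2(\eta)\), then, for every real
\(m\ge0\),
\[
 t(r+1,\,n+\lfloor m\rfloor-3)\ge(2-\eta)\,m\,t(r,n).
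\]
\end{enumerate}
\end{proposition}

\begin{proof}
Below, \(o(1)\) tends to zero as the least of the ranks and densities in the
hypothesis tends to infinity, uniformly in \(m\).

(i) Assume that \(n_1/r_1\ge n_2/r_2\). Put \(D=n_1/(r_1-1)\) and
\(k=\lceil2KD\rceil\), so \(k=o(n_1)\). By \eqref{eq:rank} and \(k\)
applications of \eqref{eq:edge},
\[
 t(r_1-1,n_1-k)\ge D^{-1}e^{-2K-o(1)}\,t(r_1,n_1).
\]
Apply Lemma~\ref{lem:join} to the pairs \((r_1-1,n_1-k)\) and \((r_2,n_2)\).
Here \(kA=2K+o(1)\), so the exponential factors cancel. The total gain is at
least \((1-o(1))k/D\), which eventually exceeds \(K\).

(ii) Put \(D=n/r\), \(k=\lceil2D\rceil\) and \(l=\lfloor m\rfloor-3\). Apply
Lemma~\ref{lem:join} to \((0,0)\) and \((r,n)\). Then \(kA=1+o(1)\), so
\[
 t(r+1,n+k)\ge(e-o(1))\,k\,t(r,n).
\]
If \(l\le k\), delete \(k-l\le k+3\) edges using \eqref{eq:edge}. This
multiplies the bound by \(\exp(m/D-2-o(1))\). The claim follows because
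\(De^{m/D-1}\ge m\).

If \(l>k\), add edges instead. For \(i\ge k\ge D\) we have
\((r+1)/(n+i)\ge1/i\), so \eqref{eq:edge} multiplies the bound by at least
\(\prod_{i=k}^{l-1}(1+1/i)=l/k\). Since \(l=(1-o(1))m\) and \(e>2\), the claim
follows again.
\end{proof}

\section{The number of bases}\label{sec:count}

One factor of a sum may have few elements for its rank even when the sum has
many. The hypothesis of Theorem~\ref{thm:count} is therefore not inherited by
the factors. We induct instead on a statement that holds at every density and
reduces to the theorem at high density.

\subsection{Proof of the comparison with graphs}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
We may assume that \(\varepsilon<1/81\). Choose constants in the following
order. Let \(R_1\ge5\) satisfy Proposition~\ref{prop:surgery}(i) with
\(K=1000\). Choose \(0<\eta<1\) with \(\frac34(1-\eta/2)^{-R_1}\le\frac45\), and
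let \(R_2\ge5\) satisfy Proposition~\ref{prop:surgery}(ii). Choose
\(R_0\ge R_1+R_2+100\) such that \((r+1)\,0.92^r\le1/2\) for all \(r>R_0\).
Finally, choose an integer \(C\ge R_0\) with
\(\frac{80}{81}(1-1/C)^{-R_0}\le\frac{80}{81}+\varepsilon\).

Put \(\theta=1+1/C\). For \(r\ge1\) and every integer \(n\), define
\[
 \hat t(r,n):=\max_{N\ge n}\ \theta^{\,n-N}t(r,N).
\]
By \eqref{eq:edge}, the sequence \(\theta^{-N}t(r,N)\) is nondecreasing for
\(N\le Cr\) and nonincreasing for \(N\ge(C+1)r\). The maximum is therefore
attained at some \(N\) with
\begin{equation}\label{eq:window}
 \max\{n,Cr\}\le N\le\max\{n,(C+1)r\}.
\end{equation}
In particular, \(\hat t(r,n)=t(r,n)\) for \(n\ge(C+1)r\). We also have
\[
 \hat t(r,n)\le\hat t(r,n+1)\le\theta\,\hat t(r,n).
\]
Applying Proposition~\ref{prop:surgery} at the maximising values of \(N\) shows
that both of its inequalities hold for \(\hat t\), under the same conditions on
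the ranks and with no condition on the numbers of edges.

We prove the following by induction on \(r\). If \(M\in\cS\) is non-exceptional
of rank \(r\), and \(w\) is a nonnegative integer weighting with \(|w|=n\),
then
\begin{equation}\label{eq:claim}
 B_M(w)\le
 \begin{cases}\hat t(r,n)&\text{if \(M\) is graphic},\\
 (\frac{80}{81}+\varepsilon)\,\hat t(r,n)&\text{otherwise}.\end{cases}
\end{equation}
Unit weights then give the theorem with \(C_\varepsilon=C+1\).

For graphic \(M\), the value \(B_M(w)\) counts the spanning trees of a
multigraph with \(n\) edges, so \eqref{eq:claim} holds. Let \(M\) be
nongraphic. We may assume that \(M\) is simple and \(B_M(w)>0\).

We may also assume that \(n\ge Cr\). Indeed, Euler's identity gives an element
\(e\) with \(\partial_eB_M(w)\ge(r/n)B_M(w)\). If \(n<Cr\), raising \(w_e\) by
one multiplies \(B_M(w)\) by at least \(\theta\), and multiplies
\(\hat t(r,n)\) by at most \(\theta\).

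\emph{Bounded rank and cographic matroids.} By \eqref{eq:homogeneous} and
\eqref{eq:random},
\begin{equation}\label{eq:base}
 B_M(w)\le\rho(M)(1-1/C)^{-r}\,t(r,n).
\end{equation}
If \(r\le R_0\), Proposition~\ref{prop:gap} shows that the coefficient is at
most \(\frac{80}{81}+\varepsilon\). A simple cographic matroid has at most
\(3r\) elements, so \eqref{eq:surplus} at \(x=1/5\) gives
\(\beta(M)\le1.81^r\) for such a matroid. If \(r>R_0\) and \(M\) is cographic,
the coefficient is thus at most \((r+1)(0.905/0.99)^r\le1/2\).

We may now assume that \(r>R_0\) and that \(M\) is a proper sum, with
\(r(N_1)\le r(N_2)\).

\emph{One small factor.} Suppose that \(r(N_1)<R_1\), and write \(q=q_1\). Then
\[
 \frac{\beta(N_1)}{c_s2^q}=\rho(N_1)\,\frac{s+1}{s+1+q}\le\frac34 .
\]
This also holds for exceptional \(N_1\), since then \(s\le1\) and \(q\ge2\).
Take \(m\) and \(y\ge0\) from Lemma~\ref{lem:remove}, and round each coordinate
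of \(y\) up. This gives an integer weighting of \(N_2\) with total
\(n'\le n-m+3\). The rank \(r-q\) of \(N_2\) is at least \(R_2\ge5\), so
\(N_2\) is not exceptional. Induction gives
\[
 B_M(w)\le\frac34\Bigl(\frac{2m}q\Bigr)^q\,\hat t(r-q,n').
\]
Now apply Proposition~\ref{prop:surgery}(ii) to \(\hat t\) a total of \(q\)
times, each time with \(m/q\) in place of \(m\). Since
\(n'+q(\lfloor m/q\rfloor-3)\le n\), we obtain
\[
 \hat t(r,n)\ge\Bigl(\frac{(2-\eta)m}q\Bigr)^q\,\hat t(r-q,n').
\]
By the choice of \(\eta\), it follows that \(B_M(w)\le\frac45\hat t(r,n)\).

\emph{Two large factors.} Suppose that \(r(N_1)\ge R_1\), so that neither
factor is exceptional. Put \(h=\lceil n/r\rceil\). Lemma~\ref{lem:decouple},
induction and Proposition~\ref{prop:surgery}(i) give
\[
 h^sB_M(w)\le\prod_{i=1}^2\hat t\bigl(r(N_i),|w^{(i)}|+sh\bigr)
 \le\frac{\hat t(r+s,n+2sh)}{1000}.
\]
By \eqref{eq:window}, we can write
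\(\hat t(r+s,n+2sh)=\theta^{\,n+2sh-N}t(r+s,N)\) with \(n+2sh\le N\le2n\).
Inequality \eqref{eq:rank} gives \(t(r+s,N)\le(2h)^st(r,N)\). Since
\(2shr/(n-r)\le4(n+r)/(n-r)\le5\), inequality \eqref{eq:edge} gives
\(t(r,N)\le e^5t(r,N-2sh)\). As \(N-2sh\ge n\), we conclude that
\[
 \hat t(r+s,n+2sh)\le4e^5h^s\,\hat t(r,n).
\]
Hence \(B_M(w)\le\frac35\hat t(r,n)\), and \eqref{eq:claim} is proved.

For sharpness, replace each element of \(M^*(K_{3,3})\) by \(n/9\) parallel
copies, where \(9\) divides \(n\). The resulting matroid has
\(\frac{80}{81}c_4(n/4)^4\ge\frac{80}{81}t(4,n)\) bases.
\end{proof}

\subsection{Maximisers and growth rates}

\begin{proof}[Proof of Corollary~\ref{cor:maximisers}]
Take the constant \(C_\varepsilon\) constructed above for
\(\varepsilon=1/100\). Part (i) is immediate from Theorem~\ref{thm:count}.

For (ii), let \(M\) attain \(b_r(n)\). The bond matroid of an extremal graph
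shows that \(b(M^*)=b(M)\ge t(n-r,n)\). The dual \(M^*\) lies in \(\cS\) and
has rank \(n-r\ge4\). It is not exceptional, since \(F_7\) has rank three,
while \(\AG\) is self-dual and has an \(F_7\)-minor. Theorem~\ref{thm:count}
now forces \(M^*\) to be graphic, so \(M\) is cographic and \(b(M)=t(n-r,n)\).

By Proposition~\ref{prop:gap}, the argument at \eqref{eq:base} applies to every
cographic matroid of rank at least four, whether or not it is graphic. If
\(M^*\) were cographic, it would give \(b(M^*)<t(n-r,n)\). Hence \(M\) is not
graphic.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:growth}]
Since \(p\le n\), Theorem~\ref{thm:mass}(ii) at uniform weights gives
\[
 b(M)^{1/r}\le\frac{2n}r\,(1-x)(1-x^2)^{-n/r}\qquad(0\le x\le1/5).
\]
For \(k=2n/r\ge6\) and \(x=1/(k-1)\), the right side equals \(\mu_k\).

Now fix an integer \(k\ge6\). McKay \cite{McKayRandom,McKay} showed that a
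random \(k\)-regular graph on an even number \(N\) of vertices has
\(\mu_k^{N+o(N)}\) spanning trees on average. If \(2n/r\to k\), we can choose
an even \(N=r-o(r)\) with \(N\le r+1\) and \(kN/2+(r+1-N)\le n\). Adding
pendant edges and loops to a suitable \(k\)-regular graph gives
\(b_r(n)\ge t(r,n)\ge\mu_k^{r-o(r)}\). The matching upper bound follows from
the first assertion and continuity when \(n\ge3r\), and in general from the
displayed inequality with \(x=1/(k-1)\) held fixed.
\end{proof}

\end{document}
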